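\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\offdiag}{offdiag}
\DeclareMathOperator{\tridiag}{tridiag}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\fl}{fl}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ones}{\bs{1}}
\newcommand{\ur}{\mathrm{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\bs{\delta}}

\title{Drift-conserving Cyclic Reduction: componentwise accurate
Brownian motion computations without a condition number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

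\begin{abstract}
The invariant density of a Markov-modulated Brownian motion with $n$ phases and coefficients $V,D,Q$ can be computed by a subtraction-free form of Cyclic Reduction. Nguyen and Poloni bounded its componentwise relative error after $k$ steps by $O(n^4 2^k\ur)$, to first order in the machine precision $\ur$. We give a variant, with $O(n^2)$ additional error-free additions per step, whose error is at most $p(n)k\ur$ for a polynomial $p$. The bound contains no condition number, is not asymptotic, includes the truncation error, and covers the positive recurrent, null recurrent and transient cases. The error is measured from the exact solution for $V,\widetilde D,Q$, where $\abs{\widetilde D-D}\le p(n)\ur\abs{D}$. If the stationary vector of $Q$ is available exactly, then $\widetilde D=D$. Analogous results hold for all irreducible quasi-birth-death processes. They rest on a new perturbation theorem: the solution is well conditioned, uniformly in the data, under perturbations that conserve the drift in a suitable sense.
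\end{abstract}

\section{Introduction}

A Markov-modulated Brownian motion is specified by the generator $Q\in\mathbb{R}^{n\times n}$ of a phase process and by diagonal matrices $V=\diag(v_i)\ge0$ and $D=\diag(d_i)$ of diffusion coefficients and drifts. When the process is reflected at zero and positive recurrent, its invariant density solves $\bs p''V-\bs p'D+\bs pQ=\bs 0$. It has the form $\bs p(x)=\bs v\exp(Xx)U$, where
\begin{equation}\label{eq:pair}
X^2UV-XUD+UQ=0,\qquad U=\begin{bmatrix}I&\Psi\end{bmatrix}.
\end{equation}
Small entries of these quantities describe rare events, so one wants every entry with a small relative error.

Nguyen and Poloni \cite{NP} reduce \eqref{eq:pair} to the matrix equation of a quasi-birth-death (QBD) process and solve it by a subtraction-free version of Cyclic Reduction (CR). Their stability theorem \cite[Section~4.3]{NP} bounds the componentwise relative error of the $k$th iterates, to first order, by
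\begin{equation}\label{eq:old}
n2^k(\psi(n)+n+2)\ur,\qquad \psi(n)=\tfrac23(2n+5)(n+2)(n+3).
\end{equation}
Badly scaled or nearly null recurrent problems need many steps, and then \eqref{eq:old} says little. In the null recurrent case the truncation error is of order $2^{-k}$, so \eqref{eq:old} cannot guarantee an error below $\sqrt{\ur}$.

There are several related results. Xue, Xu and Li \cite{XXL} give a componentwise perturbation theory for M-matrix Riccati equations, with amplification factors that depend on the problem. The error bound for fluid queues in \cite{NP15} contains a factor that diverges at null recurrence. Cancellation-free iterations have been developed for Riccati equations \cite{XL}, for QBD processes \cite{Ye,CLM,GLL} and for Brownian models \cite{LXL}; see also the recent toolbox \cite{INP}. Bini, Iannazzo, Meini and Meng \cite{BIMM} treat the square root of an M-matrix, to which \eqref{eq:pair} reduces when $V=I$ and $D=0$, and analyse the error of a single step. To our knowledge, none of these works proves a backward error result for the whole computation, or a bound for it that is free of both $2^k$ and problem-dependent amplification factors.

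In this paper we prove both. Subtraction-free algorithms conserve probability, but their rounding errors create a spurious drift, whose effect can double at each step. We show that this is the only source of such growth, and we remove it. The results are as follows.
\begin{itemize}
\item Perturb the stationary transition fluxes of a QBD process by a relative amount $\eps$. Suppose that the drift of each set of phases changes by at most $\eps$ times the flux across its boundary. Then each entry of the solution changes by a relative amount at most $p(n)\eps$ (Theorem~\ref{thm:pert}).
\item CR can be organized so that all its rounding errors are of this kind. The error in the solution is then at most $p(n)k\ur$, whatever the mean drift (Theorem~\ref{thm:main}).
\item The resulting algorithms for QBD processes and for \eqref{eq:pair} are componentwise mixed forward--backward stable. For \eqref{eq:pair}, only $D$ has to be perturbed. If one stationary vector is computed exactly, there is no backward error, and every entry is accurate however ill conditioned the problem is (Theorems~\ref{thm:qbd} and~\ref{thm:mmbm}).
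\end{itemize}
The gain is in the dependence on $k$ and on the data. Our polynomials $p(n)$ have high degree, and for small $k$ the bound \eqref{eq:old} is smaller.

Section~\ref{sec:prelim} fixes the notation and recalls known facts. We derive the algorithm in Section~\ref{sec:algo} and analyse it in Section~\ref{sec:stab}. Section~\ref{sec:ex} shows that the algorithm of \cite{NP} does not satisfy our stability theorem, so a modification is necessary.

The reduction to a QBD process and the formulas for $X,\Psi,\bs v$ are taken from \cite{NP}. The proof of Theorem~\ref{thm:pert} adapts several classical tools: cycle decompositions of nonreversible chains \cite{Mat,LX}, capacities \cite{KSK}, energy estimates from concave functions of a harmonic function \cite{Mos}, and bounds for a linear system in terms of its order and Hankel norm \cite{Glo,BD}.

\section{Assumptions and preliminaries}\label{sec:prelim}

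\subsection{Machine arithmetic and triplet representations}

Inequalities and absolute values are componentwise, $\ones$ is the vector of ones, and $\bs e_l$ is the $l$th unit vector. We call $\widetilde M$ \emph{$\eps$-close} to $M$ if $\abs{\widetilde M-M}\le\eps\abs{M}$. The symbol $p(n)$ denotes a polynomial with absolute coefficients, which may differ from one occurrence to the next. A hypothesis such as $p(n)\eps\le1$ refers to a sufficiently large such polynomial. Constants in $O(\cdot)$ are absolute.

We use binary floating-point arithmetic in which each operation has relative error at most $\ur$. As in \cite{NP}, overflow and underflow are ignored. An \emph{exact sum} is an unevaluated finite sum of machine numbers. Exact sums can be added, subtracted and scaled by powers of two without error, either with working-precision IEEE operations \cite{She} or in a long accumulator. We write $\fl(\cdot)$ for rounding, with relative error at most $\ur$.

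A \emph{triplet representation} of an M-matrix $M$ consists of $\offdiag(M)$ and vectors $\bs x>\bs0$, $\bs y\ge\bs0$ with $M\bs x=\bs y$ or $M^\top\bs x=\bs y$. Principal submatrices and Schur complements inherit triplets through subtraction-free formulas \cite[Section~2.2]{NP}.

\begin{theorem}[\cite{OC,AXY1,AXY2}; see also {\cite[Section~2]{INP}}]\label{thm:gth}
Let a nonsingular M-matrix $M$ of order at most $n$ be given by a triplet, and let $p(n)\eps\le1$. An $\eps$-close triplet defines a matrix whose inverse is $p(n)\eps$-close to $M^{-1}$. If also $p(n)\ur\le1$, the GTH algorithm applied to that triplet returns a matrix $p(n)(\eps+\ur)$-close to $M^{-1}$. The same holds for the stationary vector of an irreducible generator given by its off-diagonal entries.
\end{theorem}

The rounding error bound is usually quoted to first order. It holds as stated because the perturbation bound is not asymptotic, and each elimination step commits a relative error $O(n\ur)$ in the triplet of the next Schur complement.

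\subsection{Quadratic matrix equations}

We consider triples $A,B,C\in\mathbb{R}^{n\times n}$ and the following assumptions.
\begin{description}
\item[A1] $A\ge0$, $C\ge0$, $\offdiag(B)\le0$ and $(A-B+C)\ones=\bs0$.
\item[A2] The bi-infinite matrix $\tridiag(A,-B,C)$ is irreducible.
\item[A3] $\ones^\top(A-B+C)=\bs0$.
\end{description}
The matrix in A2 generates a Markov chain whose states $(x,l)$ consist of a level $x\in\mathbb Z$ and a phase $l$. The block $A$ lowers the level and $C$ raises it. Let $G$ and $R$ be the minimal nonnegative solutions of $A-BG+CG^2=0$ and $R^2A-RB+C=0$. It is standard \cite{LR,BLM} that
\begin{equation}\label{eq:GR}
Z:=CG=RA,\qquad \widehat B:=B-Z,\qquad G=\widehat B^{-1}A,\qquad R=C\widehat B^{-1},
\end{equation}
where $\widehat B$ is a nonsingular M-matrix. An \emph{excursion} is a path that leaves level $0$ upwards and ends at its first return there. Its weight is the rate of its first transition times the probabilities of the others, and $Z_{ij}$ is the total weight of the excursions from $(0,i)$ to $(0,j)$.

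We call a triple \emph{balanced} if it satisfies A1--A3. Assumption A3 is a normalization. Indeed, let $\bs\pi>\bs0$ be a left null vector of $A-B+C$ and let $\Pi=\diag(\bs\pi)$. Then $(\Pi A,\Pi B,\Pi C)$ is balanced, and the matrices $G,R,Z$ become $G$, $\Pi R\Pi^{-1}$, $\Pi Z$.

The \emph{time reversal} of a balanced triple is the balanced triple $(C^\top,B^\top,A^\top)$, for which $G,R,Z$ become $R^\top,G^\top,Z^\top$. Thus $G\ones\le\ones$ and $\ones^\top R\le\ones^\top$. The \emph{mean drift} is $d=\ones^\top(C-A)\ones$, and $G\ones=\ones$ when $d\le0$ \cite{LR}. This fact and its time reversal give a triplet for $\widehat B$ in every case:
\begin{equation}\label{eq:trip}
\widehat B\ones=A\ones\quad\text{if }d\le0,\qquad
\ones^\top\widehat B=\ones^\top C\quad\text{if }d\ge0.
\end{equation}

\subsection{Circulations and cuts}

To a triple we associate a graph on the phases. It has an edge $e=(l,m,s)$, with tail $l$, head $m$ and \emph{step} $s=-1,0,1$, for each positive number among $A_{lm}$, $-B_{lm}$ ($l\ne m$) and $C_{lm}$, respectively. That number is the \emph{weight} $c_e$. There are at most $3n^2$ edges. We identify the triple with the vector $c$ and write $Z(c)$ for its matrix $Z$.

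For any real vector $\Delta$ indexed by the edges, set
\[
(Q_\Delta\bs\phi)_l=\sum_{e=(l,m,s)}\Delta_e(\phi_m-\phi_l),\qquad
\dr(\Delta)_l=\sum_{e=(l,m,s)}s\Delta_e .
\]
Thus $Q_c=A-B+C$, and $\dr(c)=(C-A)\ones$ is the \emph{drift vector}. We call $\Delta$ a \emph{circulation} if $\ones^\top Q_\Delta=\bs0$.

For a set $S$ of phases, let $\bs r(S)=\sum_{l\in S}r_l$, and let $\cut_c(S)$ be the total weight of the edges with exactly one end in $S$. Define
\[
[\bs r]_c=\inf\{\eps\ge0:\ \abs{\bs r(S)}\le\eps\cut_c(S)\text{ for all }S\}.
\]
This is finite exactly when $\ones^\top\bs r=0$. We also write $\osc\bs\phi=\max_l\phi_l-\min_l\phi_l$.

\begin{lemma}\label{lem:osc}
Let $c$ be balanced. If $\Delta$ is a circulation with $\abs{\Delta}\le\eps c$, then $[Q_\Delta\bs\phi]_c\le\eps\osc\bs\phi$. Every $\bs r$ with zero sum equals $Q_c\bs\phi$ for some $\bs\phi$ with $\osc\bs\phi\le2n[\bs r]_c$.
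\end{lemma}
\begin{proof}
For a circulation,
\[
(Q_\Delta\bs\phi)(S)=\sum_{e\text{ leaving }S}\Delta_e\phi_{\mathrm{head}(e)}-\sum_{e\text{ entering }S}\Delta_e\phi_{\mathrm{head}(e)}.
\]
Normalizing $\min_l\phi_l=0$ gives the first claim. The equation $Q_c\bs\phi=\bs r$ is solvable by irreducibility. If $\bs\phi$ is not constant, two consecutive values of $\bs\phi$ differ by at least $(\osc\bs\phi)/n$. Let $S$ be the set of phases above this gap. The edges entering $S$ have total weight $\cut_c(S)/2$, as do those leaving it. Hence $\abs{\bs r(S)}\ge\cut_c(S)(\osc\bs\phi)/(2n)$.
\end{proof}

Closed walks may traverse edges in either direction. A closed walk $\omega$ defines a circulation, also denoted by $\omega$, which counts traversals with sign. We write $\abs{\omega}$ for its length, $w(\omega)=\ones^\top\dr(\omega)$ for its \emph{winding}, and $t(\omega)$ for the least weight of an edge that it traverses. A \emph{cycle} is a closed walk without repeated vertices. If $\omega$ passes through $l$, then
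\begin{equation}\label{eq:walk}
[\dr(\omega)-w(\omega)\bs e_l]_c\le\abs{\omega}/t(\omega).
\end{equation}
Indeed, the sum of this vector over $S$ has modulus at most $\abs\omega$, and it vanishes unless $\omega$ meets both $S$ and its complement.

We call $\omega$ \emph{neutral} if $w(\omega)=0$ and $\abs\omega\le4n^2$, and we define
\[
\norm{\Delta}_c=\inf\Bigl\{\sum_\omega\frac{\abs{\alpha_\omega}}{t(\omega)}:\ \Delta=\sum_{\omega\text{ neutral}}\alpha_\omega\omega\Bigr\}.
\]
From the definition and \eqref{eq:walk},
\begin{equation}\label{eq:easy}
\abs{\Delta}\le4n^2\norm{\Delta}_c\,c,\qquad[\dr(\Delta)]_c\le4n^2\norm{\Delta}_c .
\end{equation}
If the weights change by at most a factor of two, so do $[\,\cdot\,]_c$ and $\norm{\cdot}_c$. We use this without further mention.

\section{Derivation of the algorithm}\label{sec:algo}

Rounded weights do not determine the drift accurately, so we store the drift separately. Let $\widetilde c$ be a vector of machine numbers and $\bs\mu$ a vector of exact sums. We call $(\widetilde c,\bs\mu)$ an \emph{$\eps$-representation} of a balanced triple $c$ if
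\[
\abs{\widetilde c-c}\le\eps c\qquad\text{and}\qquad[\bs\mu-\dr(c)]_c\le\eps .
\]
In particular, $\ones^\top\bs\mu=d$ exactly.

\subsection{The drift under Cyclic Reduction}

One CR step maps $c$ to the triple $c^+$ given by
\begin{equation}\label{eq:cr}
A^+=AB^{-1}A,\quad B^+=B-AB^{-1}C-CB^{-1}A,\quad C^+=CB^{-1}C.
\end{equation}

\begin{lemma}\label{lem:cr}
Let $c$ be balanced and let $W=(A+C)B^{-1}$. Then $W\ge0$, $\ones^\top W=\ones^\top$, the triple $c^+$ is balanced, and
\[
Z(c)=CB^{-1}A+Z(c^+),\qquad Q_{c^+}=(I+W)Q_c,\qquad \dr(c^+)=\tfrac12(I+W)\dr(c).
\]
\end{lemma}
\begin{proof}
By A1 and A2, $B$ is a nonsingular M-matrix. So $W\ge0$, and A3 gives its column sums. The triple $c^+$ describes the chain censored to the even levels \cite[Section~7.3]{BLM}, so it satisfies A1 and A2. The first identity separates the excursions that stay below level $2$ from the others. Next, $Q_{c^+}=W(A+C)-B=(I+W)Q_c$, which also gives A3. The last identity follows from \eqref{eq:cr} and
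\begin{equation}\label{eq:updown}
B^{-1}C\ones=\tfrac12\bigl(\ones+B^{-1}\dr(c)\bigr),\qquad B^{-1}A\ones=\tfrac12\bigl(\ones-B^{-1}\dr(c)\bigr).
\end{equation}
\end{proof}

After $k$ steps, the accumulated terms $CB^{-1}A$ account for the excursions that stay below level $2^k$.

We update $\bs\mu$ by a conservative version of the last identity in Lemma~\ref{lem:cr}. Let $\widetilde W$ be the computed value of $W$, and let $l(m)$ be the position of a largest entry in its $m$th column. Set $\Theta_{lm}=\fl(\widetilde W_{lm}\fl(\mu_m))$ for $l\ne l(m)$, and compute exactly
\begin{equation}\label{eq:mu}
\Theta_{l(m),m}=\mu_m-\sum_{l\ne l(m)}\Theta_{lm},\qquad \bs\mu^+=\tfrac12(\bs\mu+\Theta\ones).
\end{equation}

\subsection{Restoring the drift}\label{sec:classes}

After each step we make the computed weights consistent with $\bs\mu$, by adding small multiples of heavy cycles.

Given positive weights, let $\Gamma_t$ be the undirected graph formed by the edges of weight at least $t$. For a phase $l$, let $\tau(l)$ be the largest $t$ such that the component of $l$ in $\Gamma_t$ contains a cycle of nonzero winding. Such a $t$ exists by A2. Put two phases in the same \emph{class} if they have the same value of $\tau$ and lie in the same component of $\Gamma_\tau$.

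For each class $K_q$, let $\tau_q$ be this value. Choose in that component a cycle $\gamma_q$ of winding $w_q\ne0$, and let $l_q$ be the tail of an edge of $\gamma_q$ with nonzero step. The cycle need not lie inside $K_q$. Finally, let $T$ be a spanning tree of maximum weight. All these objects can be found in $O(n^3)$ comparisons and integer operations, by inserting the edges in order of decreasing weight as in Kruskal's algorithm. The correction is Algorithm~\ref{algo:repair}.

\begin{algorithm}[ht]
\KwIn{a representation $(\widetilde c,\bs\mu)$}
find $T$ and $K_q,\gamma_q,w_q,l_q$ for the weights $\widetilde c$\;
let $c'$ be the circulation that agrees with $\widetilde c$ outside $T$\;
$\rho_q\gets(\bs\mu-\dr(c'))(K_q)$ and $\lambda_q\gets\fl(\fl(\rho_q)/w_q)$ for each $q$\;
$c''\gets c'+\sum_q\lambda_q\gamma_q$ and $\bs\mu^*\gets\dr(c'')+\sum_q(\rho_q-w_q\lambda_q)\bs e_{l_q}$\;
\Return $(\fl(c''),\bs\mu^*)$\;
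\caption{Repair. All operations not marked by $\fl$ are exact.}\label{algo:repair}
\end{algorithm}

\subsection{The algorithm}

The complete iteration is Algorithm~\ref{algo:cr}. Each step takes $O(n^3)$ floating-point operations and $O(n^2)$ additions of exact sums.

\begin{algorithm}[ht]
\KwIn{a representation $(\widetilde c,\bs\mu)$ of a balanced triple}
\KwOut{approximations of $Z$, $G$, $R$}
$(\widetilde c,\bs\mu)\gets\mathrm{Repair}(\widetilde c,\bs\mu)$, $\widetilde Z\gets0$, $k\gets0$\;
\Repeat{$2^k>n^2$ and $\min(\ones^\top A\ones,\ones^\top C\ones)\le\ur\min\{\widetilde Z_{ij}:\widetilde Z_{ij}>0\}$}{
compute $B^{-1}$ by GTH from the triplet $(\offdiag(B),\ones,(A+C)\ones)$\;
compute $\widetilde W$, the weights $\widetilde c^{\,+}$ from \eqref{eq:cr}, and $\widetilde Z\gets\widetilde Z+CB^{-1}A$\;
compute $\bs\mu^+$ from \eqref{eq:mu}\;
$(\widetilde c,\bs\mu)\gets\mathrm{Repair}(\widetilde c^{\,+},\bs\mu^+)$, $k\gets k+1$\;
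}
compute $G,R$ from $\widetilde Z$ and the input weights by \eqref{eq:GR} and \eqref{eq:trip}, with $d=\ones^\top\bs\mu$\;
\caption{Drift-conserving Cyclic Reduction. In the loop, $A,B,C$ are the matrices of the current $\widetilde c$.}\label{algo:cr}
\end{algorithm}

\subsection{Markov-modulated Brownian motion}\label{sec:mmbm}

As in \cite{NP}, we assume that $Q$ is irreducible, that $V\ne0$, and that no phase has $v_i=d_i=0$. The phases with $v_i=0$ and $d_i<0$ are numbered last, and $P$ is the diagonal projector onto them. Choose a power of two $h$ so small that, for every other phase, the negative terms of $h^{-2}v_i+h^{-1}d_i+Q_{ii}$ add up in modulus to at most half of the positive ones. The triple of \cite[Section~3.3]{NP} is
\begin{equation}\label{eq:ABC}
A=h^{-2}V-h^{-1}DP,\quad C=(h^{-2}V+h^{-1}D+Q)(I-P),\quad B=A+C-Q.
\end{equation}
It satisfies A1. It satisfies A2 because $Q$ is irreducible and $A_{ii},C_{ii}>0$ when $v_i>0$.

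Let $\bs\pi$ be the stationary vector of $Q$ and let $\widehat{\bs v}=\bs\pi(\widehat B-C)$. Partition matrices and vectors in two blocks according to $P$. By \cite[Sections~3.4, 3.5 and~3.8]{NP},
\begin{equation}\label{eq:out}
\begin{gathered}
\Psi=-\widehat B_{12}\widehat B_{22}^{-1},\quad B_*=\widehat B_{11}+\Psi\widehat B_{21},\quad
X=h^{-1}\bigl((C_{11}+\Psi C_{21})B_*^{-1}-I\bigr),\\
\bs p_0=\widehat{\bs v}_2\widehat B_{22}^{-1},\qquad
\bs v=-\bs\pi_1X=h^{-1}\bigl(\widehat{\bs v}_1+\bs p_0(C_{21}-\widehat B_{21})\bigr)B_*^{-1}.
\end{gathered}
\end{equation}
Here $(X,U)$ is the invariant pair \eqref{eq:pair} for the eigenvalues of $Vz^2-Dz+Q$ in the open left half-plane, together with $0$ if $d\ge0$. If $d<0$, then $\bs v$ is the coefficient of the density and $\bs p_0$ is the probability mass at level zero.

We obtain $\widehat{\bs v}$ from the exactly known mean drift $d=\bs\pi(C-A)\ones$. If $d\ge0$, then $\widehat{\bs v}=\bs0$ by \eqref{eq:trip}. If $d<0$, then $\widehat{\bs v}=\bs\pi(A-CG)=\bs\pi(\widehat B-C)G$, so
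\begin{equation}\label{eq:vhat}
\widehat{\bs v}G=\widehat{\bs v},\qquad\widehat{\bs v}\ones=-d.
\end{equation}
The stochastic matrix $G$ has only one closed class, because $G\bs x=\bs x$ implies $Q\bs x=\bs0$. Hence \eqref{eq:vhat} is solved by GTH on that class. The diagonal of $X$ is recovered from $-\bs\pi_1X=\bs v$. Thus all of \eqref{eq:out} is evaluated from $Z$ and $d$ without subtractions.

It remains to specify the input of Algorithm~\ref{algo:cr}. We compute $\widetilde{\bs\pi}$ by GTH, and we obtain $\widetilde c$ by evaluating the weights of \eqref{eq:ABC} and scaling the rows by $\widetilde{\bs\pi}$. Then we set
\begin{equation}\label{eq:init}
b_i=\fl(\widetilde\pi_id_i),\qquad \bs\mu=h^{-1}\bs b-\sum_{e=(l,m,0)}\widetilde c_e(\bs e_l-\bs e_m),
\end{equation}
where the second formula is evaluated exactly.

\section{Componentwise stability}\label{sec:stab}

\subsection{Componentwise perturbation bounds}

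\begin{theorem}\label{thm:pert}
Let $c$ and $\bar c$ be balanced triples with
\[
\abs{\bar c-c}\le\eps c,\qquad[\dr(\bar c)-\dr(c)]_c\le\eps,\qquad p(n)\eps\le1.
\]
Then the matrices $Z,G,R$ of $\bar c$ are $p(n)\eps$-close to those of $c$.
\end{theorem}

We first decompose the perturbation into neutral walks, and then bound the derivative of $Z$ along one such walk. In the notation of Section~\ref{sec:classes}, let
\[
J\bs r=\sum_q\bs r(K_q)\,\gamma_q/w_q .
\]

\begin{lemma}\label{lem:dec}
Let $c$ satisfy A1 and A2, and construct $T$ and $J$ from $c$. Let $\Delta$ be a circulation with $\abs{\Delta_e}\le\eps c_e$ for $e\notin T$, and let $[\bs r]_c\le\eps$. Then
\[
\norm{\Delta+J(\bs r-\dr(\Delta))}_c\le p(n)\eps,\qquad
\abs{(\bs r-\dr(\Delta))(K_q)}\le p(n)\eps\tau_q\quad\text{for all }q.
\]
\end{lemma}
\begin{proof}
We use two observations.

(a) If cycles $\gamma,\gamma'$ of nonzero winding lie in one component of $\Gamma_t$, then $\norm{w(\gamma')\gamma-w(\gamma)\gamma'}_c\le1/t$. Indeed, traverse $\gamma$ the required number of times, follow a path to $\gamma'$, traverse $\gamma'$ the required number of times, and return along the same path. This walk has zero winding and length at most $2n^2+2n$.

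(b) An edge $e$ with one end in $K_q$ and $c_e>\tau_q$ has both ends in $K_q$. Indeed, its ends share their component in $\Gamma_t$ for every $t\le c_e$, and for $t=c_e$ this component has no cycle of nonzero winding.

Consider $\bs r$ first. By (b), $\cut_c(K_q)\le3n^2\tau_q$, so $\abs{\bs r(K_q)}\le3n^2\eps\tau_q$. For $e=(l,m,s)\in T$, let $S_e$ be the component of $l$ in $T\setminus\{e\}$. Since $\bs r$ has zero sum,
\[
\bs r=\sum_{e=(l,m,s)\in T}\bs r(S_e)(\bs e_l-\bs e_m).
\]
The maximality of $T$ gives $\cut_c(S_e)\le3n^2c_e$. If $l$ and $m$ are in the same class, then $J(\bs e_l-\bs e_m)=0$. Otherwise $c_e\le\min(\tau(l),\tau(m))$ by (b), and $\norm{J(\bs e_l-\bs e_m)}_c\le1/c_e$ by (a). Therefore
\begin{equation}\label{eq:J}
\norm{J\bs r}_c\le3n^3[\bs r]_c .
\end{equation}

Next let $\gamma$ be a cycle through $l$. If $w(\gamma)=0$, then $\gamma$ is neutral. Otherwise $t(\gamma)\le\tau(l)$ and (a) applies. In both cases $\norm{\gamma-w(\gamma)J\bs e_l}_c\le1/t(\gamma)$. By \eqref{eq:walk} and \eqref{eq:J},
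\[
\norm{\gamma-J\dr(\gamma)}_c\le(1+3n^4)/t(\gamma).
\]
Moreover, $\abs{\dr(\gamma)(K_q)}\le n\tau_q/t(\gamma)$. This is clear if $t(\gamma)\le\tau_q$. If $t(\gamma)>\tau_q$, then by (b) either $\gamma$ avoids $K_q$, or it lies in $K_q$ and has zero winding; so the left side is zero.

Finally, $\Delta=\sum_{e\notin T}\Delta_e\gamma^e$, where $\gamma^e$ is the fundamental cycle of $e$, and $t(\gamma^e)=c_e$ by the maximality of $T$. Summing the bounds over $e$ proves the lemma.
\end{proof}

\paragraph{The killed chain.}
From here to the end of Lemma~\ref{lem:der}, we take a balanced triple and replace $B$ by $B+\eta I$, with $\eta>0$. The chain is then killed at rate $\eta$, and $G$ and $R$ have spectral radius less than one. None of our bounds will depend on $\eta$.

Let $H$ be the set of states of positive level. Let $\mathcal L$ be the generator, and let $\mathcal G(a,b)$ be the expected time spent at $b$, starting from $a$, before the chain is killed or leaves $H$. Fix phases $i,j$ and set
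\[
z=Z_{ij},\qquad f(x,l)=(G^x)_{lj},\qquad g(x,l)=(R^x)_{il}\qquad(x\ge0).
\]
Then $f$ is the probability of first reaching level $0$ in phase $j$. Thus $\mathcal Lf=0$ on $H$ and $z=\sum_mC_{im}f(1,m)$. Also $g(b)=\sum_mC_{im}\mathcal G((1,m),b)$ for $b\in H$ \cite{LR}. Time reversal, with $i$ and $j$ interchanged, transposes $\mathcal G$, exchanges $f$ and $g$, and preserves $z$.

Each edge of the phase graph has one copy for each level. We call these copies \emph{transitions} and write $e:a\to b$. For a finite set $\Omega\subset H$ and $a\in\Omega$, let
\[
\nu_\Omega(a)=\eta+\sum_{e:a\to b}c_e\,\mathbb P_b(\text{no visit to $\Omega$ before being killed or leaving $H$}),
\]
and let $\nu_\Omega=0$ elsewhere. Decomposing at the last exit from $\Omega$ shows that $\mathcal G\nu_\Omega$ is the probability of visiting $\Omega$. The reversed chain gives in the same way a measure $\nu_\Omega^*$ on $\Omega$ with $\nu^*_\Omega\mathcal G\le1$, with equality on $\Omega$. Both measures have total mass $\nu^*_\Omega\mathcal G\nu_\Omega=:\capa(\Omega)$. We need four properties, in which $\nu\ge0$ is a measure on $H$.
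\begin{description}
\item[C1] If $\mathcal G\nu\le1$ on $\Omega$, then $\nu(\Omega)\le\capa(\Omega)$.
\item[C2] If $\mathcal G\nu\ge1$ on $\Omega$, then $\capa(\Omega)\le\nu(H)$. In particular, $\capa$ is monotone.
\item[C3] Translating $\Omega$ upwards does not increase $\capa(\Omega)$.
\item[C4] $(\min_\Omega f)(\min_\Omega g)\capa(\Omega)\le z$.
\end{description}
The first two follow by evaluating $\nu^*_\Omega\mathcal G\nu$ in two ways. For C3, the translation amounts to lowering the boundary, which can only decrease $\nu_\Omega$. For C4, the excursions that visit $\Omega$ contribute at least $(\min_\Omega f)\sum_ag(a)\nu_\Omega(a)$ to $z$.

Define on $H$ the energies
\begin{align*}
\mathcal E(a)&=g(a)\sum_{e:a\to b}c_e\bigl(\sqrt{f(b)}-\sqrt{f(a)}\bigr)^2,\\
\mathcal E^*(b)&=f(b)\sum_{e:a\to b}c_e\bigl(\sqrt{g(b)}-\sqrt{g(a)}\bigr)^2.
\end{align*}

\begin{lemma}\label{lem:energy}
For every integer $L\ge1$, the sum of $\mathcal E+\mathcal E^*$ over the states with level in $[L,2L)$ is at most $p(n)z$.
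\end{lemma}
\begin{proof}
By time reversal it is enough to treat $\mathcal E$. Fix a phase $l$, write $f_x,g_x$ for $f(x,l),g(x,l)$, and identify a set $Y$ of levels with $Y\times\{l\}$. Let $M=4n^2$. For $1\le x<2L$ let $\kappa(x)=\capa([x,2L))$, which is nonincreasing in $x$.

\emph{Step 1.} Suppose that $f_xg_x>0$. We claim that
\[
Y_x=\{y\in[1,x]:\ f_y\ge f_x/M,\ g_y\ge g_x/M\}\quad\text{satisfies}\quad\abs{Y_x}\ge x/M.
\]
Choose a random sequence of phases $l=\beta_0,\dots,\beta_x=j$ with probability proportional to $\prod_yG_{\beta_{y-1}\beta_y}$. Since $(G^t)_{mm}\le1$,
\[
\mathbb P(\beta_y=\beta_{y+t})=\frac1{f_x}\sum_m(G^y)_{lm}(G^t)_{mm}(G^{x-y-t})_{mj}\le\frac{f_{x-t}}{f_x}.
\]
Choose $i=\alpha_0,\dots,\alpha_x=l$ independently in the same way from $R$. Then $\mathbb P(\alpha_y=\alpha_{y+t})\le g_{x-t}/g_x$.

The pair $(\alpha_y,\beta_y)$ takes at most $n^2$ values. Hence at least $x^2/n^2$ ordered pairs $(y,y')\in[1,x]^2$ satisfy $(\alpha_y,\beta_y)=(\alpha_{y'},\beta_{y'})$. If $x-\abs{y-y'}\notin Y_x$, this coincidence has probability at most $1/M$. There are at most $2x\abs{Y_x}$ other pairs. Thus $x^2/n^2\le x^2/M+2x\abs{Y_x}$, and the claim follows.

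\emph{Step 2.} Each level in $[x,2L)$ belongs to $\abs{Y_x}$ of the translates $Y_x+t$, $0\le t<2L$. Apply C2 to $\nu=\abs{Y_x}^{-1}\sum_t\nu_{Y_x+t}$ and use C3. This gives $\kappa(x)\le2L\capa(Y_x)/\abs{Y_x}$. By C4 and Step~1,
\begin{equation}\label{eq:point}
x\,\kappa(x)f_xg_x\le2LM^3z\qquad(1\le x<2L).
\end{equation}

\emph{Step 3.} We have $\mathcal E(x,l)=0$ if $f_xg_x=0$, because $f$ vanishes at all successors of a state of $H$ where it vanishes. Group the other levels in $[L,2L)$ according to the value of $(\lfloor\log_2f_x\rfloor,\lfloor\log_2g_x\rfloor)$. Let $\mathcal X$ consist of the least element of each group.

Let $\Omega$ be the group of $x\in\mathcal X$, let $\theta=2^{\lfloor\log_2f_x\rfloor}$, and set $\varphi=f/(f+\theta)$. From $\mathcal Lf=0$ and the concavity of $t\mapsto t/(t+\theta)$ we get, on $H$,
\[
\nu(a):=-\mathcal L\varphi(a)\ge\sum_{e:a\to b}c_e\frac{\theta\,(f(b)-f(a))^2}{(f(a)+\theta)^2(f(b)+\theta)}\ge0 .
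\]
On $\Omega$ we have $\theta\le f\le2\theta$ and $g\le2g_x$, so $\mathcal E(a)\le18\,\theta g_x\nu(a)$ there. Dynkin's formula gives $\mathcal G\nu\le\varphi\le1$. By C1, $\nu(\Omega)\le\capa(\Omega)\le\kappa(x)$. Hence
\[
\sum_{L\le x<2L}\mathcal E(x,l)\le18\sum_{x\in\mathcal X}\kappa(x)f_xg_x .
\]

\emph{Step 4.} Fix $y$. The elements $x\in\mathcal X$ with $y\in Y_x$ lie in distinct groups and satisfy $f_x\le Mf_y$ and $g_x\le Mg_y$. Summing two geometric series, their products $f_xg_x$ add up to at most $16M^2f_yg_y$. Also, for $x\in\mathcal X$ we have $\sum_{y\in Y_x}y\ge\abs{Y_x}^2/2\ge L^2/(2M^2)$. Therefore, by \eqref{eq:point},
\begin{align*}
\frac{L^2}{2M^2}\sum_{x\in\mathcal X}\kappa(x)f_xg_x
&\le\sum_{x\in\mathcal X}\sum_{y\in Y_x}y\,\kappa(y)f_xg_x\\
&\le16M^2\sum_{1\le y<2L}y\,\kappa(y)f_yg_y\le64M^5L^2z .
\end{align*}
Summing over the $n$ phases completes the proof.
\end{proof}

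For a transition $e:a\to b$ put
\begin{align*}
\sigma(e)&=g(a)(f(b)-f(a)),\\
\ell(e)&=\sqrt{g(a)}\,\abs[\big]{\sqrt{f(b)}-\sqrt{f(a)}}+\sqrt{f(b)}\,\abs[\big]{\sqrt{g(b)}-\sqrt{g(a)}} .
\end{align*}
For a closed walk $\omega$ of transitions, let $\sigma(\omega)$ be the sum of the $\sigma(e)$, with a minus sign for those traversed backwards. The next lemma is an isoperimetric inequality.

\begin{lemma}\label{lem:iso}
We have $\abs{\sigma(\omega)}\le\bigl(\sum_{e\in\omega}\ell(e)\bigr)^2$, where the sum counts every traversal.
\end{lemma}
\begin{proof}
We prove this for arbitrary nonnegative values of $f$ and $g$, which by continuity we may take positive. Associate with $e:a\to b$ the two segments
\[
(g(a),f(a))\to(g(a),f(b))\to(g(b),f(b)).
\]
The walk becomes a closed curve in the positive quadrant, and $\sigma(\omega)=\oint g\,df$. Let
\[
\Phi=\sqrt{fg}\,\exp\bigl(\tfrac{\mathrm i}{2}\log(f/g)\bigr)\in\mathbb C .
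\]
Then $\operatorname{Im}(\overline\Phi\,d\Phi)=\frac12(g\,df-f\,dg)$. Hence $\sigma(\omega)=\operatorname{Im}\oint(\overline\Phi-\overline\Phi_0)\,d\Phi$, where $\Phi_0$ is the initial value. Where $g$ is constant, $\abs{d\Phi}=\sqrt{2g}\,\abs{d\sqrt f}$, and symmetrically where $f$ is constant. So the closed curve traced by $\Phi$ has length $\lambda=\sqrt2\sum_{e\in\omega}\ell(e)$. On it $\abs{\Phi-\Phi_0}\le\lambda/2$, and therefore $\abs{\sigma(\omega)}\le\lambda^2/2$.
\end{proof}

These two lemmas control each dyadic range of levels. The next one sums over all ranges, at a cost that depends only on the dimension.

\begin{lemma}\label{lem:rank}
Let $a_x=\bs y_1^\top\Lambda^{x-1}\bs y_2$ for $x\ge1$, where $\Lambda\in\mathbb R^{N\times N}$ has spectral radius less than one. If $\sum_{L\le x<2L}\abs{a_x}\le\theta$ for every $L\ge1$, then $\abs{\sum_{x\ge1}a_x}\le12\pi^2N\theta$.
\end{lemma}
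\begin{proof}
For $s\ge0$ let $F(s)=\sum_xa_x(1+s)^{-x}=\bs y_1^\top((1+s)I-\Lambda)^{-1}\bs y_2$. Since $(1+s)^{L+1}\ge\max(1,L^2s^2/2)$,
\[
\abs{sF'(s)}\le2\theta\sum_{L=1,2,4,\dots}\min\Bigl(Ls,\frac2{Ls}\Bigr)\le12\theta\qquad(s>0).
\]
Consider the integral operator on $L^2(\mathbb R)$ with kernel
\[
\mathcal K(t,t')=\frac{F(e^t)-F(e^{t'})}{2\sinh((t-t')/2)}=-\bs y_1^\top E(t)E(t')\bs y_2,
\]
where $E(t)=e^{t/2}((1+e^t)I-\Lambda)^{-1}$. The entries of $E$ are square integrable, so the operator has rank at most $N$. Its trace is $\int\mathcal K(t,t)\,dt=\int e^tF'(e^t)\,dt=-F(0)$. Since $\abs{F(e^t)-F(e^{t'})}\le12\theta\abs{t-t'}$, Young's inequality bounds its norm by
\[
12\theta\int_{\mathbb R}\frac{t\,dt}{2\sinh(t/2)}=12\pi^2\theta .
\]
The modulus of the trace is at most the rank times the norm.
\end{proof}

\begin{lemma}\label{lem:der}
The derivative $\dot z$ of $z$ with respect to $c$, in the direction of a neutral walk $\omega$, satisfies $\abs{\dot z}\le p(n)z/t(\omega)$.
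\end{lemma}
\begin{proof}
The operator $\mathcal G$ is the bounded inverse of $-\mathcal L$ on $\ell^\infty(H)$, and $\mathcal L$ is affine in $c$. Differentiating $\mathcal Lf=0$ gives $\dot f=\mathcal G\dot{\mathcal L}f$. Hence
\begin{equation}\label{eq:der}
\dot z=(\dot CG)_{ij}+\sum_{a\in H}\sum_{e:a\to b}\omega_e\sigma(e),
\end{equation}
and the series converges absolutely. Write $t=t(\omega)$. Since $\abs{\dot C}\le\abs\omega C/t$, the first term has modulus at most $\abs\omega z/t$.

As $\omega$ has zero winding, it lifts to closed walks of transitions. Let $\omega^x$ be the lift whose lowest level is $x$. The series in \eqref{eq:der} equals $\sum_{x\ge1}\sigma(\omega^x)$ plus at most $\abs\omega^2$ terms $\pm\sigma(e)$. These come from transitions near the boundary, with tail in $H$ and weight at least $t$.

To bound the boundary terms, use $\mathcal Lf=0$ and $f(b)\ge f(a)\,\mathbb P_b(\text{visit }a)$. For $a\in H$ they give
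\begin{align*}
\sum_{e:a\to b}c_e\abs{f(b)-f(a)}&=\eta f(a)+2\sum_{e:a\to b}c_e\max(f(a)-f(b),0)\\
&\le2f(a)\capa(\{a\}).
\end{align*}
By C4, $c_e\abs{\sigma(e)}\le2z$. The boundary terms therefore contribute at most $2\abs\omega^2z/t$.

Finally, let $a_x=t\,\sigma(\omega^x)$. Lemma~\ref{lem:iso} and the Cauchy--Schwarz inequality give
\[
\abs{a_x}\le2\abs\omega\sum_{(e:a\to b)\in\omega^x}\bigl(\mathcal E(a)+\mathcal E^*(b)\bigr).
\]
For $L\le x<2L$, the levels involved lie in $[L,2L+\abs\omega)$. This interval is covered by at most $\abs\omega+1$ ranges of the form $[L',2L')$. By Lemma~\ref{lem:energy}, $\sum_{L\le x<2L}\abs{a_x}\le p(n)z$. Moreover, $a_x$ is a fixed linear combination of the products $(R^{x-1})_{il}(G^{x-1})_{mj}$, which are the entries of $(R^\top\otimes G)^{x-1}(\bs e_i\otimes\bs e_j)$. Lemma~\ref{lem:rank} with $N=n^2$ gives $\abs{\sum_xa_x}\le p(n)z$.
\end{proof}

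\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Let $\Delta=\bar c-c$. Lemma~\ref{lem:dec} with $\bs r=\dr(\Delta)$ gives $\norm\Delta_c\le p(n)\eps$. For $0\le s\le1$ the triple $c+s\Delta$ is balanced, and its weights are at least $c/2$. With killing, Lemma~\ref{lem:der} and linearity give $\abs{dz/ds}\le p(n)\eps z$ along this segment. Hence
\[
e^{-p(n)\eps}Z(c)\le Z(\bar c)\le e^{p(n)\eps}Z(c).
\]
As $\eta\downarrow0$, the weight of each excursion increases to its weight without killing. So the same inequalities hold for $\eta=0$. The two triples have the same mean drift, and the claims for $G$ and $R$ follow from \eqref{eq:GR}, \eqref{eq:trip} and Theorem~\ref{thm:gth}.
\end{proof}

\subsection{Stability of a CR step}

A repair replaces the represented triple by a nearby one, to which Theorem~\ref{thm:pert} applies. In exchange, the representation error returns to $3\ur$, so it cannot build up from step to step.

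\begin{lemma}\label{lem:repair}
Apply Algorithm~\ref{algo:repair} to an $\eps$-representation of a balanced triple $c$, with $p(n)\eps\le1$. The output is a $3\ur$-representation of a balanced triple $c^*$ with the same edges, and
\[
\norm{c^*-c}_c\le p(n)\eps,\qquad\abs{\bs\mu^*}\le2(A^*+C^*)\ones .
\]
\end{lemma}
\begin{proof}
Let $c^*=c'+J(\bs\mu-\dr(c'))$, with $J$ constructed from $\widetilde c$. Apply Lemma~\ref{lem:dec} to the weights $\widetilde c$, with $\Delta=c'-c$ and $\bs r=\bs\mu-\dr(c)$. It gives $\norm{c^*-c}_c\le p(n)\eps$ and $\abs{\rho_q}\le p(n)\eps\tau_q$. By \eqref{eq:easy}, the circulation $c^*$ is positive on every edge, so it is a balanced triple.

Let $\xi_q=\lambda_q-\rho_q/w_q$. Then $\abs{\xi_q}\le p(n)\eps\ur\tau_q$, and
\[
c''-c^*=\sum_q\xi_q\gamma_q,\qquad
\bs\mu^*-\dr(c^*)=\sum_q\xi_q\bigl(\dr(\gamma_q)-w_q\bs e_{l_q}\bigr).
\]
The edges of $\gamma_q$ have weight at least $\tau_q/2$ in $c^*$. Since $p(n)\eps\le1$, it follows that $c''$ is $\ur$-close to $c^*$ and, by \eqref{eq:walk}, that $[\bs\mu^*-\dr(c^*)]_{c^*}\le\ur$. The $q$th term of the second sum is supported on the tails of the edges of $\gamma_q$ with nonzero step. At these phases $(A^*+C^*)\ones\ge\tau_q/2$. Hence $\abs{\bs\mu^*-\dr(c^*)}\le(A^*+C^*)\ones$, which gives the last claim.
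\end{proof}

\begin{lemma}\label{lem:step}
Let $(\widetilde c,\bs\mu)$ be a $3\ur$-representation of $c$ with $\abs{\bs\mu}\le2(A+C)\ones$, and let $p(n)\ur\le1$. Then the pair $(\widetilde c^{\,+},\bs\mu^+)$ computed in Algorithm~\ref{algo:cr} is a $p(n)\ur$-representation of $c^+$, and the computed value of $CB^{-1}A$ is $p(n)\ur$-close to the exact one.
\end{lemma}
\begin{proof}
The weights of $c^+$ and the matrices $W$ and $CB^{-1}A$ are obtained from $B^{-1}$ without subtractions. By Theorem~\ref{thm:gth}, their relative errors are at most $p(n)\ur$. By Lemma~\ref{lem:cr},
\[
2(\bs\mu^+-\dr(c^+))=(I+W)(\bs\mu-\dr(c))+(\Theta\ones-W\bs\mu).
\]
Lemma~\ref{lem:osc} gives $\bs\mu-\dr(c)=Q_c\bs\phi$ with $\osc\bs\phi\le6n\ur$. The first term on the right is then $Q_{c^+}\bs\phi$, and $[Q_{c^+}\bs\phi]_{c^+}\le6n\ur$.

For the second term, fix $S$ and let $x_m=\sum_{l\in S}W_{lm}$. For each $m$, the errors $\Theta_{lm}-W_{lm}\mu_m$ add up to zero over $l$. We may therefore sum them over whichever of $S$ and its complement does not contain $l(m)$. Since $W_{l(m),m}\ge1/(2n)$, the entries $W_{lm}$ on that side add up to at most $2n\min(x_m,1-x_m)$. Thus
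\[
\abs{(\Theta\ones-W\bs\mu)(S)}\le p(n)\ur\sum_m\min(x_m,1-x_m)\,((A+C)\ones)_m .
\]
Off the diagonal, $Q_{c^+}\ge W(A+C)$. Hence
\[
\cut_{c^+}(S)\ge\sum_m\Bigl(x_m\sum_{l\notin S}(A+C)_{ml}+(1-x_m)\sum_{l\in S}(A+C)_{ml}\Bigr),
\]
which is at least the sum in the previous display. So $[\Theta\ones-W\bs\mu]_{c^+}\le p(n)\ur$.
\end{proof}

\subsection{Stability of multiple CR steps}

For a balanced triple, let $\Sigma$ be the sum of the weights, $c_{\min}$ the least weight, and $\varrho=\Sigma/c_{\min}\ge\max(n,2)$. Let $\zeta$ be the least number among $c_{\min}$ and the positive entries of $Z$.

If $Z_{ij}>0$, a shortest excursion from $(0,i)$ to $(0,j)$ stays at levels at most $n^2$. This is a standard pumping argument (see, e.g., \cite{EWY}). Mark a highest point of the excursion. For each positive level, record the phases at the last visit up to the mark and at the first visit from the mark on. If two levels have the same record, the two pieces between them can be removed. A shortest excursion therefore visits at most $n^3$ states of $H$, each once, and
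\begin{equation}\label{eq:zeta}
\Sigma/\zeta\le\varrho^{\,n^3+1}.
\end{equation}

\begin{theorem}\label{thm:main}
Apply Algorithm~\ref{algo:cr} to an $\eps$-representation of a balanced triple $c$ with arbitrary mean drift, and suppose that $p(n)(\eps+\ur\log(\varrho/\ur))\le1$. Then the algorithm stops after
\[
k=O\Bigl(\log\frac{\Sigma}{\zeta\ur}\Bigr)
\]
steps, and the computed $Z,G,R$ are $p(n)(\eps+k\ur)$-close to the exact ones.
\end{theorem}
\begin{proof}
\emph{Rounding errors.} Let the loop run without its stopping test. By Lemmas~\ref{lem:repair} and~\ref{lem:step}, the stored pair after $k$ steps is a $3\ur$-representation of a balanced triple $c_k=(A_k,B_k,C_k)$, where
\begin{equation}\label{eq:chain}
\norm{c_0-c}_c\le p(n)\eps,\qquad\norm{c_{k+1}-c_k^+}_{c_k^+}\le p(n)\ur .
\end{equation}
The polynomials do not depend on $k$, and all these triples have mean drift $d$. By \eqref{eq:easy} and Theorem~\ref{thm:pert}, $Z(c_0)$ is $p(n)\eps$-close to $Z(c)$, and $Z(c_{k+1})$ is $p(n)\ur$-close to $Z(c_k^+)$. We also have $Z(c_k)=C_kB_k^{-1}A_k+Z(c_k^+)$, with nonnegative terms. Let $\widetilde Z_k$ be the computed sum after $k$ steps. Induction gives
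\begin{equation}\label{eq:sandwich}
e^{-\theta_k}Z(c)\le\widetilde Z_k+Z(c_k)\le e^{\theta_k}Z(c),\qquad\theta_k=p(n)(\eps+k\ur).
\end{equation}
The relations $Z=CG=RA$, $G\ones\le\ones$ and $\ones^\top R\le\ones^\top$, applied to $c_k$, show that each entry of $Z(c_k)$ is at most
\[
\chi_k=\min(\ones^\top A_k\ones,\ones^\top C_k\ones).
\]

\emph{Termination.} We show that $\chi_k$ decays. Suppose that $d\le0$, so that $\chi_k=\ones^\top C_k\ones$; for $d>0$, exchange $A$ and $C$ in the argument. Let
\[
\beta_k=\min\{\osc\bs\phi:\ \dr(c_k)+Q_{c_k}\bs\phi\le\bs0\}.
\]
Lemma~\ref{lem:osc} with $\bs r=(d/n)\ones-\dr(c_0)$ gives $\beta_0=O(n\varrho)$. If $\bs\phi$ is feasible for $c_k$, then $\bs\phi/2$ is feasible for $c_k^+$, by Lemma~\ref{lem:cr}. Put $\Delta=c_{k+1}-c_k^+$ and solve
\[
Q_{c_{k+1}}\bs\phi'=-\dr(\Delta)-Q_\Delta\bs\phi/2 .
\]
Then $\bs\phi/2+\bs\phi'$ is feasible for $c_{k+1}$. By \eqref{eq:chain}, \eqref{eq:easy} and Lemma~\ref{lem:osc}, $\osc\bs\phi'\le p(n)\ur(1+\osc\bs\phi)$. Hence $\beta_{k+1}\le\frac23\beta_k+\frac1{12}$, and $\beta_k\le\frac12$ from some index $O(\log\varrho)$ on.

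From that index on, an optimal $\bs\phi$ satisfies
\[
B_k^{-1}\dr(c_k)\le\bs\phi-B_k^{-1}(A_k+C_k)\bs\phi\le\tfrac12\ones,
\]
because $B_k^{-1}(A_k+C_k)$ is stochastic. By \eqref{eq:updown}, $B_k^{-1}C_k\ones\le\frac34\ones$, and so $\chi_{k+1}\le\frac45\chi_k$. Before that index, $\chi_{k+1}\le2\chi_k$. Thus, for some $k=O(\log(\Sigma/(\zeta\ur)))$, we have $2^k>n^2$ and $\chi_k\le\ur\zeta/8$.

By \eqref{eq:zeta} and the hypothesis, $e^{\theta_k}\le2$ for this $k$. By \eqref{eq:sandwich}, the positive entries of $\widetilde Z_k$ are at least $\zeta/4$. The computed value of $\chi_k$ is correct within a factor of two, so the test is passed at this step if not earlier.

\emph{Truncation error.} Let $k$ be the first step at which the test is passed. The zero pattern of $\widetilde Z_k$ is the same as in exact arithmetic. Since $2^k>n^2$, the pumping argument shows that it is the pattern of $Z(c)$. By \eqref{eq:sandwich}, $Z(c_k)$ vanishes outside this pattern. The test therefore implies $Z(c_k)\le2\ur\widetilde Z_k$, and \eqref{eq:sandwich} gives the bound for $Z$. The bounds for $G$ and $R$ follow from \eqref{eq:trip} and Theorem~\ref{thm:gth}, since the sign of $d$ is known exactly.
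\end{proof}

\subsection{Putting everything together}

In the next two theorems, $\varrho$ refers to the exactly balanced version of the given triple, and we assume that $p(n)\ur\log(\varrho/\ur)\le1$. In both, the number of steps satisfies $k=O(n^3\log\varrho+\log(1/\ur))$, by Theorem~\ref{thm:main} and \eqref{eq:zeta}.

For a general QBD process, we compute $\widetilde{\bs\pi}$ by GTH and scale the rows by it to obtain $\widetilde c$. We form $c'$ as in Algorithm~\ref{algo:repair}, run Algorithm~\ref{algo:cr} on $(\widetilde c,\dr(c'))$, and undo the scaling in $R$.

\begin{theorem}\label{thm:qbd}
Let $A,B,C$ satisfy A1 and A2, with weights that are machine numbers. There is a triple satisfying A1 and A2, and $p(n)\ur$-close to the given one, such that the computed $G$ and $R$ are $p(n)k\ur$-close to its exact solutions. If instead $\bs\mu=\Pi(C-A)\ones$ is supplied exactly, the computed $G$ and $R$ are $p(n)k\ur$-close to the exact solutions for the given triple.
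\end{theorem}
\begin{proof}
Let $c$ be the triple $(\Pi A,\Pi B,\Pi C)$. By Theorem~\ref{thm:gth}, $\widetilde c$ is $p(n)\ur$-close to $c$. So is $c'$, because $c'-c=\sum_{e\notin T}(\widetilde c_e-c_e)\gamma^e$ and $e$ is a lightest edge of $\gamma^e$ for the weights $\widetilde c$. Thus $(\widetilde c,\dr(c'))$ is a $p(n)\ur$-representation of the balanced triple $c'$. Apply Theorem~\ref{thm:main} and scale the rows of $c'$ by $\Pi^{-1}$. In the second case, the input is a $p(n)\ur$-representation of $c$ itself.
\end{proof}

\begin{theorem}\label{thm:mmbm}
Let $V$, $D$ and $\offdiag(Q)$ consist of machine numbers and satisfy the assumptions of Section~\ref{sec:mmbm}. There is a diagonal matrix $\widetilde D$ with
\[
\abs{\widetilde D-D}\le p(n)\ur\abs D
\]
such that the computed $X,\Psi,\bs v,\bs p_0$ are $p(n)k\ur$-close to the exact quantities \eqref{eq:out} for the coefficients $V,\widetilde D,Q$. If the products $b_i=\pi_id_i$ in \eqref{eq:init} are supplied exactly, then $\widetilde D=D$.
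\end{theorem}
\begin{proof}
Define $\widetilde d_i=b_i/\pi_i$. Theorem~\ref{thm:gth} gives the bound on $\widetilde D-D$, so the signs of the drifts are unchanged. Let $c$ be the triple \eqref{eq:ABC} for $V,\widetilde D,Q$, with rows scaled by $\bs\pi$. The choice of $h$ excludes cancellation in the diagonal of $C$, so $\widetilde c$ is $p(n)\ur$-close to $c$.

From \eqref{eq:ABC}, $\dr(c)=h^{-1}\bs b-\Pi QP\ones$. The columns of $\Pi Q$ have zero sum, and the off-diagonal entries of $\Pi QP$ are the weights of the edges with step $0$. Hence
\[
\dr(c)=h^{-1}\bs b-\sum_{e=(l,m,0)}c_e(\bs e_l-\bs e_m).
\]
Comparing with \eqref{eq:init}, we get $[\bs\mu-\dr(c)]_c\le p(n)\ur$. So Theorem~\ref{thm:main} applies, and $Z$ and $G$ have relative errors at most $p(n)k\ur$, while $d$ is exact. The evaluation of \eqref{eq:out} and \eqref{eq:vhat} consists of a fixed number of GTH computations and subtraction-free matrix operations. By Theorem~\ref{thm:gth}, it multiplies the error bound by at most $p(n)$.
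\end{proof}

The exact data in the second part of each theorem can always be produced. The normalization of $\bs\pi$ only scales $\bs v$ and $\bs p_0$. We may therefore take for $\bs\pi$ the vector of principal minors of order $n-1$ of $B-A-C$, and set $\widetilde{\bs\pi}=\fl(\bs\pi)$. These minors are integer polynomials in the off-diagonal entries of the phase generator, so they and the required products are exact sums. The price is one elimination in exact arithmetic before the iteration starts. It is not needed when $\bs\pi$ is known, for instance when $Q$ is symmetric, nor when $D=0$.

\section{Examples}\label{sec:ex}

First, the factor $2^k$ in \eqref{eq:old} reflects a real sensitivity of the iterates. For $n=1$, exact CR gives $C_k/A_k=(C/A)^{2^k}$. This is why our analysis compares the solutions $Z(c_k)$, and never compares the computed iterates with the exact ones.

Second, Theorem~\ref{thm:mmbm} fails for \cite[Algorithm~3]{NP}. Take
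\[
V=I,\qquad D=-\alpha I,\qquad Q=\begin{bmatrix}-1&1\\1&-1\end{bmatrix},\qquad h=\tfrac12,\qquad 0<\alpha\le\ur/4 .
\]
This $h$ is admissible both here and in \cite{NP}. We have $A=4I$, $\offdiag(B)=0$, and
\[
C=\begin{bmatrix}3-2\alpha&1\\1&3-2\alpha\end{bmatrix}.
\]
With rounding to nearest, the diagonal entries of $C$ are stored as $3$. The algorithm of \cite{NP} makes no further use of $D$, so its output does not depend on $\alpha$.

Now consider any coefficients $\frac1{10}$-close to these. The process is positive recurrent, so $X$ is invertible. Multiplying $X^2V-XD+Q=0$ by $\ones$ gives $XV\ones=D\ones$, and hence $\bs vV\ones=-\bs\pi D\ones$. Therefore
\[
\tfrac9{11}\alpha\le\bs v\ones\le\tfrac{11}9\alpha .
\]
No single vector is $\frac1{10}$-close to such a $\bs v$ both for $\alpha=\ur/4$ and for $\alpha=\ur/16$. Thus, at every precision, the unmodified algorithm has a relative error of order one in the well-conditioned quantity $\bs v\ones$ on one of these two inputs. In our algorithm, $\alpha$ is retained in $\bs\mu$.

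\section{Conclusions}

Conserving the drift, in addition to probability, removes the exponential growth from the error bound for Cyclic Reduction. The resulting algorithms for QBD processes and Markov-modulated Brownian motion are componentwise mixed forward--backward stable in all recurrence regimes. Given an exact stationary vector, they are componentwise accurate regardless of conditioning.

The analysis is theoretical, and we have not tested an implementation. We have not optimized the polynomials $p(n)$, which are too large to serve as practical error estimates. Their least possible degree remains open, as does the question whether the factor $k$ and the exact additions can be avoided.

\end{document}
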